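\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}{Example}

\newcommand{\re}{\mathbb{R}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\shuffle}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\mc}{\mathbin{\tilde\circ}}
\newcommand{\allseries}{\re\langle\langle X\rangle\rangle}

\begin{document}

\title[Feedback antipode and Devlin's recursion]{The output feedback antipode and Devlin's recursion from the Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ebrahimi-Fard and Gray showed that the antipode of the Fa\`a di Bruno Hopf algebra for output feedback is obtained by iterating two derivations, and that Devlin's recursion for the Abel equation is a special case. A short proof of these results is given. The algebra of coordinate functions is used as a state space on which every formal power series is differentially generated. The equation defining the feedback inverse can then be checked directly with the Leibniz rule and one telescoping sum. No formula for the coproduct is needed, and the corresponding coproduct recursion comes from the same calculation.
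\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Poincar\'e's center problem for planar polynomial systems leads to the study of the Abel equation
\begin{equation}\label{eq:Abel}
 \dot z(t)=\alpha(t)z^3(t)+\beta(t)z^2(t),\qquad z(0)=r,
\end{equation}
with continuous coefficients $\alpha$ and $\beta$. Its solution has an expansion
\begin{equation}\label{eq:solution}
 z(t)=\sum_{n\ge1}a_n(t)r^n,
\end{equation}
and the origin is a center on $[0,\omega]$ when $a_n(\omega)=0$ for all $n\ge2$. Devlin \cite{Devlin} wrote each function $a_n(t)$ as a linear combination of iterated integrals of $\alpha$ and $\beta$. Recording these two functions by noncommuting letters $x_0$ and $x_1$ turns $a_n(t)$ into a polynomial $a_n$, and he found that
\begin{equation}\label{eq:Devlin}
 a_n=(n-1)a_{n-1}x_1+(n-2)a_{n-2}x_0,\qquad n\ge2,
\end{equation}
with $a_0=0$ and $a_1=1$.

Ebrahimi-Fard and Gray \cite{EFG} traced this recursion to the Hopf algebra of output feedback \cite{Foissy,GD,GDE}. They proved that its antipode $S$ acts on the coordinate functions $a_\eta$ by
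\begin{equation}\label{eq:main}
 Sa_{\eta x_1}=\tilde\theta_1Sa_\eta,\qquad
 Sa_{\eta x_0}=(\tilde\theta_0-a_\emptyset\tilde\theta_1)Sa_\eta,
\end{equation}
where $\tilde\theta_i$ is the derivation appending the letter $x_i$ to a word. They also proved that the coefficients of Devlin's polynomials are the values of the $Sa_\eta$ at $-c_F$, where $c_F=\sum_{k\ge0}k!\,x_1^k$ is Ferfera's series, and that \eqref{eq:main} there reduces to \eqref{eq:Devlin}. Their argument starts from a recursion for the coproduct in terms of the first letter of a word. One induction converts it into a recursion in terms of the last letter. A second combines the result with the general antipode formula for connected graded Hopf algebras to give \eqref{eq:main}, and a third carries out the evaluation at $-c_F$. The identification with the solution of \eqref{eq:Abel} uses the theory of the feedback product.

The goal of this paper is to replace these steps by one elementary calculation, Lemma~\ref{le:key}. The idea behind it comes from state space theory. Fliess \cite{Fliess81,Fliess83} expressed the generating series of a system by iterated Lie derivatives, a construction treated algebraically by Grossman and Larson \cite{GL}. For a series with a finite dimensional realization, the feedback inverse is realized by modifying the vector fields; see \cite[Example~3]{GDE} and \cite[Section~2]{EFG2}. The kinship of \eqref{eq:main} with Lie derivatives is pointed out in \cite{DEG,EFG}, but not every series has such a realization. Closest in spirit to the present work is \cite{GEF}, where networks of locally convergent series are realized by differential equations on products of formal Lie groups, following Kawski and Sussmann \cite{KS}. What is added here is that the Hopf algebra itself, equipped with $\tilde\theta_0$ and $\tilde\theta_1$, realizes all series at once, and that the effect of feedback can be read off from the definition of the modified composition product. The proof of \eqref{eq:main} thus involves no coproduct, differential equation, convergence condition or uniqueness theorem for generating series.

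After the definitions are recalled in Section~\ref{sect:prelim}, the lemma is proved in Section~\ref{sect:lemma}. It is applied to the antipode and the coproduct in Section~\ref{sect:antipode}, and Devlin's polynomials are treated in Section~\ref{sect:Devlin}. Together these sections recover Theorems~7, 8 and 11, Proposition~9 and Corollaries~10, 12 and 13 of \cite{EFG}, numbered as in the arXiv version. No result of that paper is used.

\section{Preliminaries}\label{sect:prelim}

\subsection{Formal power series}

Let $X^*$ be the set of words over $X=\{x_0,x_1\}$, including the empty word $\emptyset$. A word $\eta$ has length $|\eta|$ and degree
\[
 \deg(\eta)=2|\eta|_{x_0}+|\eta|_{x_1}+1,
\]
where $|\eta|_{x_i}$ counts the occurrences of $x_i$. Series in $\allseries$ are written $c=\sum_\eta\langle c,\eta\rangle\eta$, and $\un$ stands for $1\emptyset$. For $\eta=x_{i_1}\cdots x_{i_k}$ and $J\subseteq\{1,\ldots,k\}$, let $\eta_J$ be the subword in the positions $J$, and let $J^c$ be the complement of $J$. The shuffle product is given by
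\begin{equation}\label{eq:shuffle}
 \langle c\shuffle d,\eta\rangle=\sum_J\langle c,\eta_J\rangle\langle d,\eta_{J^c}\rangle.
\end{equation}

Each series $d$ determines two linear operators on $\allseries$,
\[
 \phi_d(x_0)e=x_0e,\qquad \phi_d(x_1)e=x_1e+x_0(d\shuffle e).
\]
Set $\phi_d(\emptyset)=\id$ and $\phi_d(x_{i_1}\cdots x_{i_k})=\phi_d(x_{i_1})\cdots\phi_d(x_{i_k})$. Every series in the image of $\phi_d(\eta)$ is supported on words of length at least $|\eta|$. Hence, the \emph{modified composition product}
\begin{equation}\label{eq:modcomp}
 c\mc d=\sum_{\eta\in X^*}\langle c,\eta\rangle\,\phi_d(\eta)\un
\end{equation}
is well defined.

\subsection{Output feedback Hopf algebra}

The output feedback group consists of the symbols $\delta+c$, $c\in\allseries$, with unit $\delta$ and product $(\delta+c)\circ(\delta+d)=\delta+d+c\mc d$; see \cite{GD,GDE}. The inverse of $\delta+c$ is therefore $\delta+c^{\circ-1}$, where $c^{\circ-1}$ is the solution $e$ of
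\begin{equation}\label{eq:inverse}
 e+c\mc e=0.
\end{equation}
This solution is unique, since $\langle c\mc e,\eta\rangle$ depends only on the coefficients of $e$ on words shorter than $\eta$.

Let $H$ be the commutative polynomial algebra over $\re$ in the coordinate functions $a_\eta(c)=\langle c,\eta\rangle$, graded by $\deg(a_\eta)=\deg(\eta)$. Elements of $H$ and $H\otimes H$ are polynomial functions of one and two series, respectively, and are determined by their values. The coproduct and antipode of $H$ are the algebra morphisms expressing the group product and inverse in coordinates:
\begin{equation}\label{eq:Hopf}
 \Delta a_\eta(c,d)=\langle d+c\mc d,\eta\rangle,\qquad
 Sa_\eta(c)=\langle c^{\circ-1},\eta\rangle.
\end{equation}
Nothing about them beyond \eqref{eq:inverse} and \eqref{eq:Hopf} will be needed.

A derivation of $H$ may be prescribed freely on the generators. The right-augmentation operators $\tilde\theta_0,\tilde\theta_1$ and the grading operator $Y$ are the derivations with
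\[
 \tilde\theta_ia_\eta=a_{\eta x_i},\qquad Ya_\eta=\deg(\eta)a_\eta.
\]
By the Leibniz rule, any derivation $D$ of $H$ and any series $c$ satisfy
\begin{equation}\label{eq:generators}
 (Da_\eta)(c)=0\ \text{ for all }\eta\in X^*
 \quad\Longrightarrow\quad
 (Dp)(c)=0\ \text{ for all }p\in H.
\end{equation}

\section{Modified composition product from derivations}\label{sect:lemma}

Let $A$ be a commutative unital $\re$-algebra with two derivations $D_0,D_1$ and an algebra morphism $\chi:A\to\re$. One may think of these as functions on a state space, two vector fields and an initial state. For $\eta=x_{i_1}\cdots x_{i_k}$ write $D_\eta=D_{i_k}\cdots D_{i_1}$, with $D_\emptyset=\id$, and associate with $p\in A$ its Fliess series
\[
 T(p)=\sum_{\eta\in X^*}\chi(D_\eta p)\,\eta.
\]
The map $T$ is linear, and
\begin{equation}\label{eq:T}
 T(p)=\chi(p)\un+x_0T(D_0p)+x_1T(D_1p),\qquad T(pq)=T(p)\shuffle T(q).
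\end{equation}
The first identity sorts words by their first letter. The second is the Leibniz rule $D_\eta(pq)=\sum_J(D_{\eta_J}p)(D_{\eta_{J^c}}q)$, followed by $\chi$ and compared with \eqref{eq:shuffle}.

\begin{lem}\label{le:key}
Suppose that $h\in A$ and a family $(p_\eta)_{\eta\in X^*}$ in $A$ satisfy
\begin{equation}\label{eq:hyp}
 D_1p_\eta=p_{\eta x_1},\qquad D_0p_\eta=p_{\eta x_0}+h\,p_{\eta x_1}
\end{equation}
for all $\eta$. Put $c=\sum_\eta\chi(p_\eta)\eta$ and $d=T(h)$. Then $T(p_\emptyset)=c\mc d$.
\end{lem}

\begin{proof}
From \eqref{eq:T} and \eqref{eq:hyp},
\begin{align*}
 T(p_\eta)
 &=\langle c,\eta\rangle\un+x_0T(p_{\eta x_0})+x_0\big(d\shuffle T(p_{\eta x_1})\big)+x_1T(p_{\eta x_1})\\
 &=\langle c,\eta\rangle\un+\phi_d(x_0)T(p_{\eta x_0})+\phi_d(x_1)T(p_{\eta x_1}).
\end{align*}
Apply $\phi_d(\eta)$ and sum over all $\eta$ with $|\eta|<k$. The sum telescopes to
\[
 T(p_\emptyset)=\sum_{|\eta|<k}\langle c,\eta\rangle\,\phi_d(\eta)\un+\sum_{|\eta|=k}\phi_d(\eta)T(p_\eta).
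\]
The last sum contains only words of length at least $k$, so letting $k\to\infty$ gives \eqref{eq:modcomp}.
\end{proof}

\section{Recursion for the feedback antipode}\label{sect:antipode}

Define two derivations of $H$ by
\[
 \partial_1=\tilde\theta_1,\qquad \partial_0=\tilde\theta_0-a_\emptyset\tilde\theta_1,
\]
and write $\partial_\eta=\partial_{i_k}\cdots\partial_{i_1}$ as before. The main result is the following.

\begin{thm}\label{th:antipode}
For every $\eta\in X^*$,
\[
 Sa_\eta=-\partial_\eta a_\emptyset.
\]
Equivalently, $Sa_\emptyset=-a_\emptyset$ and $Sa_{\eta x_i}=\partial_iSa_\eta$ for $i=0,1$.
\end{thm}

\begin{proof}
Fix $c\in\allseries$. Take $A=H$ and $D_i=\partial_i$, and let $\chi$ be evaluation at $c$. Then \eqref{eq:hyp} holds with $p_\eta=a_\eta$ and $h=-a_\emptyset$. For $e=T(-a_\emptyset)$, Lemma~\ref{le:key} reads $-e=c\mc e$, which is \eqref{eq:inverse}. Thus $e=c^{\circ-1}$, and $Sa_\eta(c)=\langle e,\eta\rangle=-(\partial_\eta a_\emptyset)(c)$ for every $c$.
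\end{proof}

The operators in \cite[Proposition~9]{EFG} are $\tilde\theta'_i=-\partial_i$. In that notation the theorem becomes $Sa_\eta=(-1)^{|\eta|-1}\tilde\theta'_{i_k}\cdots\tilde\theta'_{i_1}a_\emptyset$, as stated there.

\begin{exam}\label{ex:antipode}
Starting from $Sa_{x_0}=-a_{x_0}+a_\emptyset a_{x_1}$, one finds
\begin{align*}
 Sa_{x_0x_1}&=-a_{x_0x_1}+a_{x_1}^2+a_\emptyset a_{x_1x_1},\\
 Sa_{x_0x_0}&=-a_{x_0x_0}+a_{x_0}a_{x_1}+a_\emptyset a_{x_1x_0}+a_\emptyset a_{x_0x_1}
   -a_\emptyset a_{x_1}^2-a_\emptyset^2a_{x_1x_1}.
\end{align*}
\end{exam}

The coefficients in the last line add up to zero. This is an instance of an identity attributed in \cite{EFG} to L.~Berlin.

\begin{cor}
If $c=\sum_{\xi\in X^*}\xi$, then $Sa_{\eta x_0}(c)=0$ for every $\eta\in X^*$.
\end{cor}

\begin{proof}
Every generator satisfies $(\partial_0a_\nu)(c)=1-1=0$. Now apply \eqref{eq:generators} with $D=\partial_0$ and $p=Sa_\eta$.
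\end{proof}

Although the coproduct was not needed above, its recursion \cite[Theorem~8]{EFG} is another case of the lemma. Consider the derivations of $H\otimes H$ given by
\[
 \tilde\Theta_1=\tilde\theta_1\otimes\id+\id\otimes\tilde\theta_1,\qquad
 \tilde\Theta_0=\tilde\theta_0\otimes\id+\id\otimes\tilde\theta_0+(1\otimes a_\emptyset)\cdot(\tilde\theta_1\otimes\id),
\]
where the dot denotes multiplication in $H\otimes H$.

\begin{thm}\label{th:coproduct}
For every word $\eta=x_{i_1}\cdots x_{i_k}$,
\[
 \Delta a_\eta=\tilde\Theta_{i_k}\cdots\tilde\Theta_{i_1}(a_\emptyset\otimes1+1\otimes a_\emptyset).
\]
\end{thm}

\begin{proof}
Fix $c,d\in\allseries$. Take $A=H\otimes H$ and $D_i=\tilde\Theta_i$, and let $\chi$ be evaluation at $(c,d)$. Then \eqref{eq:hyp} holds with $p_\eta=a_\eta\otimes1$ and $h=1\otimes a_\emptyset$. Since $D_\eta h=1\otimes a_\eta$, it follows that $T(h)=d$. Lemma~\ref{le:key} now gives $T(p_\emptyset+h)=c\mc d+d$, and comparing coefficients with \eqref{eq:Hopf} proves the claim.
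\end{proof}

The multivariable case needs only more indices. Let $X=\{x_0,\ldots,x_m\}$, let $a^j_\eta$ be the coordinate functions of an $m$-tuple $c=(c_1,\ldots,c_m)$ of series, and put $\phi_d(x_i)e=x_ie+x_0(d_i\shuffle e)$ for $i\ge1$. Replace \eqref{eq:hyp} by
\[
 D_ip_\eta=p_{\eta x_i}\quad(i\ge1),\qquad D_0p_\eta=p_{\eta x_0}+\sum_{i=1}^mh_ip_{\eta x_i},
\]
and set $d_i=T(h_i)$. Then $T(p_\eta)=\chi(p_\eta)\un+\sum_{i=0}^m\phi_d(x_i)T(p_{\eta x_i})$, which telescopes as before. Take $D_i=\tilde\theta_i$ for $i\ge1$, $D_0=\tilde\theta_0-\sum_{i=1}^m a^i_\emptyset\tilde\theta_i$, $p_\eta=a^j_\eta$ and $h_i=-a^i_\emptyset$, with $\chi$ the evaluation at $c$. The series $e_j=T(-a^j_\emptyset)$ then satisfy $e_j+c_j\mc e=0$ for all $j$, and so $Sa^j_\eta=-D_\eta a^j_\emptyset$.

\section{Devlin's polynomials from the feedback antipode}\label{sect:Devlin}

Evaluating the antipode at the negative of Ferfera's series $c_F=\sum_{k\ge0}k!\,x_1^k$ gives numbers and polynomials
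\[
 b_\eta=Sa_\eta(-c_F),\qquad a_n=\sum_{\deg(\eta)=n}b_\eta\,\eta.
\]
By \eqref{eq:Hopf}, $a_n$ is the component of degree $n$ of $(-c_F)^{\circ-1}$. The next theorem is \cite[Theorem~11]{EFG}. It holds because both derivations $\partial_i$ agree with the grading operator at the point $-c_F$.

\begin{thm}\label{th:Ferfera}
For every $\eta\in X^*$ and $i=0,1$,
\[
 Sa_{\eta x_i}(-c_F)=\deg(\eta)\,Sa_\eta(-c_F).
\]
\end{thm}

\begin{proof}
Let $\chi$ be evaluation at $-c_F$. Then $\chi(a_\emptyset)=-1$, $\chi(a_{\nu x_0})=0$ and
\[
 \chi(a_{\nu x_1})=\deg(\nu)\chi(a_\nu)
\]
for all words $\nu$. Indeed, the last identity is $-(k+1)!=-(k+1)k!$ for $\nu=x_1^k$, and both sides vanish for other $\nu$. Hence $\chi(\partial_ia_\nu)=\chi(Ya_\nu)$ for $i=0,1$, and \eqref{eq:generators} with $D=\partial_i-Y$ gives $\chi\partial_i=\chi Y$ on all of $H$. As $\partial_1$ raises degrees by one and $\partial_0$ by two, $Sa_\eta=-\partial_\eta a_\emptyset$ is homogeneous of degree $\deg(\eta)$. Therefore,
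\[
 \chi(Sa_{\eta x_i})=\chi(\partial_iSa_\eta)=\chi(YSa_\eta)=\deg(\eta)\chi(Sa_\eta).\qedhere
\]
\end{proof}

\begin{cor}
The polynomials $a_n$ satisfy Devlin's recursion \eqref{eq:Devlin}, and
\[
 b_{x_{i_1}\cdots x_{i_k}}=\prod_{j=1}^{k-1}\deg(x_{i_1}\cdots x_{i_j}).
\]
The numbers $b_\eta=-(\partial_\eta a_\emptyset)(-c_F)$ are unchanged if $\partial_0$ is replaced by $-a_\emptyset\tilde\theta_1$.
\end{cor}

\begin{proof}
Since $b_\emptyset=1$ and $\deg(\emptyset)=1$, the product formula follows by iterating Theorem~\ref{th:Ferfera}. A word of degree $n\ge2$ is either $\eta x_1$ with $\deg(\eta)=n-1$ or $\eta x_0$ with $\deg(\eta)=n-2$, which gives \eqref{eq:Devlin}. Finally, $-a_\emptyset\tilde\theta_1$ is also a derivation that raises degrees by two and agrees with $Y$ at $-c_F$. The preceding proof therefore yields the same recursion after the replacement.
\end{proof}

\begin{exam}
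At $-c_F$ one has $a_\emptyset=a_{x_1}=-1$ and $a_{x_1x_1}=-2$, so Example~\ref{ex:antipode} gives $b_{x_0x_1}=1+2=3=\deg(x_0)$. The other words of degree four are given by the product formula, and $a_4=6x_1^3+3x_0x_1+2x_1x_0$.
\end{exam}

It remains to connect the $a_n$ with the Abel equation, as in \cite[Theorem~7]{EFG}. The telescoping used for Lemma~\ref{le:key} does this as well. Put $u_0=\alpha$, $u_1=\beta$ and $(I_if)(t)=\int_0^tu_i(s)f(s)\,ds$. For $\eta=x_{i_1}\cdots x_{i_k}$ let $I_\eta=I_{i_1}\cdots I_{i_k}$, with $I_\emptyset=\id$. The Fliess operator of a polynomial $p$ is $F_p[u]=\sum_\eta\langle p,\eta\rangle I_\eta1$.

\begin{thm}
The coefficients of the solution \eqref{eq:solution} of the Abel equation \eqref{eq:Abel} are $a_n(t)=F_{a_n}[u](t)$, $n\ge1$, where $a_n$ is the component of degree $n$ of $(-c_F)^{\circ-1}$.
\end{thm}

\begin{proof}
Regard $z$ as a formal power series in $r$, and set $w_\eta=b_\eta z^{\deg(\eta)}$. By \eqref{eq:Abel} and Theorem~\ref{th:Ferfera},
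\[
 \dot w_\eta=\deg(\eta)b_\eta\big(\alpha z^{\deg(\eta)+2}+\beta z^{\deg(\eta)+1}\big)
 =u_0w_{\eta x_0}+u_1w_{\eta x_1}.
\]
Thus $w_\eta=b_\eta r^{\deg(\eta)}+I_0w_{\eta x_0}+I_1w_{\eta x_1}$. Applying $I_\eta$ and summing over $|\eta|<n$ gives
\[
 z=w_\emptyset=\sum_{|\eta|<n}b_\eta r^{\deg(\eta)}I_\eta1+\sum_{|\eta|=n}I_\eta w_\eta.
\]
Since $r$ divides $z$ and $\deg(\eta)>|\eta|$, the last sum is divisible by $r^{n+1}$, and every word of degree $n$ occurs in the first sum. Comparing the coefficients of $r^n$ completes the proof.
\end{proof}

\end{document}
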